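\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{tikz}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\Col}{{\mathcal{C}}}
\newcommand{\Tet}{\operatorname{Tet}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Jones slopes that depend on the parity of the color]{Jones slopes that depend on \\ the parity of the color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni, and Purcell showed that the normalized degrees of the colored Jones polynomials of an adequate knot converge, and that the limits are boundary slopes. It has remained open whether this convergence holds for every knot. We show that it does not. There are satellites of the granny knot for which the even and the odd colors give different Jones slopes, and the difference can be arbitrarily large.
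\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $K \subset S^3$ be a knot. Write $J_K(n,q) \in \ZZ[q,q^{-1}]$ for its $n$-th colored Jones polynomial, normalized to be $1$ on the unknot and indexed so that $n=2$ gives the Jones polynomial. Let $j(n)=j_K(n)$ and $j^*(n)=j^*_K(n)$ be the largest and smallest exponents of $q$ in $J_K(n,q)$. The \emph{Jones slopes} of $K$ are the cluster points of the two sequences
$$js_K = \left\{ 4\,n^{-2} j(n) \right\}_{n>0} \qquad \mbox{and} \qquad js^*_K = \left\{ 4\,n^{-2} j^*(n) \right\}_{n>0}.$$

Futer, Kalfagianni, and Purcell \cite{fkp} proved that if $K$ has a $B$--adequate diagram, then $js_K$ converges and its limit is a boundary slope of $K$. The same holds for $js_K^*$ if $K$ has an $A$--adequate diagram. In particular, a non-trivial adequate knot has exactly two Jones slopes.

Removing the adequacy hypothesis from this theorem raises two separate problems. One is the slope conjecture of Garoufalidis \cite{ga-slopes}, which says that all cluster points are boundary slopes. The other is whether the sequences converge at all. For large $n$, the degree $j(n)$ is a quadratic polynomial with periodic coefficients \cite{ga-quasi}. The question is thus whether its leading coefficient is constant, or in the language of \cite{ga-slopes}, whether it is \emph{mono-sloped}. Garoufalidis observed that this was so in all of his examples. It has since been confirmed for iterated cables and graph knots \cite{kt, bmt}, and for families of $2$--fusion and Montesinos knots \cite{gv, glv}. It also appears as a hypothesis in the cabling theorems of \cite{kt}. Kalfagianni records the general question as open in \cite[Section 2.1]{kalfagianni}.

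In this paper, we answer the question in the negative.

\begin{theorem}\label{thm:main}
For every $M>0$ there is a knot $K$, a satellite of a granny knot, with the following properties.
\begin{itemize}
\item[(a)] As $n \to \infty$ through even integers, $4\,n^{-2}j(n)$ converges to a limit $s_0$.
\item[(b)] As $n \to \infty$ through odd integers, $\limsup 4\,n^{-2}j(n) \leq s_0 - M$.
\end{itemize}
In particular, $js_K$ does not converge.
\end{theorem}

In Section \ref{sec:examples}, we deduce that convergence fails for some prime knot, and that there are knots with at least four Jones slopes.

The theorem is proved in four steps:
\begin{enumerate}
\item Reduce the problem from knots to connected trivalent graphs, by running a highly twisted knot along the edges of a graph. This is Lemma \ref{lemma:twist}.
\item Evaluate one particular graph $\Gamma$, lying in a neighborhood of the granny knot, as an alternating sum. This is Lemma \ref{lemma:formula}.
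\item Show that the terms of high degree cancel once the range of summation is enlarged. This is Lemma \ref{lemma:cancel}.
\item Account for the terms that were added in step (3). This is done in Proposition \ref{prop:graph}.
\end{enumerate}
Parity enters in the last step. Each of the relevant added terms has a vanishing factor in its numerator. However, the connected sum formula for the granny knot contributes a denominator, which can cancel this zero. It does so only when the color of the granny knot takes the formal value $-1$. All colors that occur on the granny knot have the parity of $n-1$, so this requires $n$ to be even.

Our tools are the recoupling formulas of \cite{kl, mv}, and the known fact that repeated full twists approximate a Jones--Wenzl projector \cite{ck, rozansky}. The vanishing factor is a form of Habiro's cyclotomic product; see \cite{masbaum}. Cancellation among the top terms of a state sum has been studied in \cite{gv, lv}. The idea of building the companion out of torus knots was prompted by the counterexamples of Li, Li, and Sun to the AJ conjecture \cite{lls}.

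\section{Graphs and knots}\label{sec:graphs}
We use the Kauffman bracket with $\langle \emptyset \rangle = 1$, and work over the field $\FF = \QQ((A^{-1}))$. Set $v = A^2$. From now on, $\deg$ denotes the highest degree in $v$, with $\deg 0 = -\infty$. For integers $p$ and $l \geq 0$, let
$$[p] = \frac{v^p - v^{-p}}{v - v^{-1}}, \qquad [p]_l = [p][p-1]\cdots[p-l+1], \qquad [l]! = [l]_l, \qquad \qbinom{p}{l} = \frac{[p]_l}{[l]!}.$$
Thus $\deg [p] = |p|-1$ for $p \neq 0$, and $\deg \qbinom{p}{l} = l(p-l)$ for $p \geq l$.

A strand of \emph{color} $m$ consists of $m$ parallel strands carrying the Jones--Wenzl projector $f_m$. An unknot of color $m$ has value $\Delta_m = (-1)^m[m+1]$, and a positive twist in the framing multiplies by $\mu_m = (-1)^m A^{m(m+2)}$. If a knot $K$ has framing $f$ and color $n$, its bracket is
\begin{equation}\label{eq:jones}
\langle K \rangle_n = \mu_n^{f} \, \Delta_n \, J_K(n+1, v^{-2}).
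\end{equation}
Note the shift between the color and the index of $J_K$. See \cite[Chapters 13 and 14]{lickorish} for this background.

A \emph{framed graph} is a trivalent graph $\Gamma \subset S^3$, thickened to an oriented ribbon surface. A coloring $c = (c_e)$ of its edges is \emph{admissible} if the three colors at each vertex have even sum and satisfy the triangle inequalities. It then determines a skein $\Gamma_c$, obtained by placing $f_{c_e}$ on each edge $e$ and joining the strands without crossings at the vertices. We write $|c| = \sum_e c_e$. For admissible colorings, we write $c \preceq c'$ if every $c'_e - c_e$ is even and non-negative.

Given an admissible coloring $w$ and an integer $n \geq 1$, let $\Col_n$ be the set of admissible colorings $c \preceq nw$. The \emph{defect} of $c \in \Col_n$ is $\delta = \delta(c) = |nw| - |c|$.

\begin{lemma}\label{lemma:twist}
Let $\Gamma$ be a connected framed graph, and $w$ an admissible coloring with every $w_e > 0$. There are an integer $g$ and framed knots $K_0, K_1, K_2, \ldots$ in a neighborhood of $\Gamma$, running $w_e$ times along each edge $e$, such that for all $n \geq 1$ and $t \geq 0$,
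\begin{equation}\label{eq:twist}
\langle K_t \rangle_n \: = \: A^{g n^2} \Big( \prod_e \mu_{n w_e} \Big)^{t} \sum_{c \in \Col_n} \beta_c \, \langle \Gamma_c \rangle .
\end{equation}
The coefficients, which depend on $n$ and $t$, satisfy $\beta_{nw} = 1$ and $\deg \beta_c \leq (1 - tn/2)\,\delta(c)$.

Furthermore, there is a constant $C = C(\Gamma,w)$ with $\deg \langle \Gamma_c \rangle \leq C n^2$ for all $c \in \Col_n$.
\end{lemma}

\begin{proof}
Consider a positive braid with $p$ crossings, multiplied by $A^{-p}$ and expanded in crossingless Temperley--Lieb diagrams. Each $B$--resolution contributes $A^{-2}$ and creates at most one closed circle. Hence all coefficients have degree at most $0$, and the identity has coefficient $1$. The same is true of $f_m$, since $f_m$ is the limit over $\FF$ of the powers of the normalized positive full twist on $m$ strands. Indeed, this twist acts on the summand of color $m'$ by $\mu_{m'}/\mu_m$, which has negative degree for $m'<m$.

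The last assertion of the lemma follows. After expanding the projectors in a fixed diagram of $\Gamma$, we obtain link diagrams in which the numbers of crossings and of state circles are at most a constant times $n^2$.

Let $F$ be the ribbon surface of $\Gamma$. Up to isotopy, the multicurves on $F$ without trivial components are the multicurves $\gamma_c$ that run $c_e$ times along each band $e$ without turning back, where $c$ is admissible. Insert a crossingless Temperley--Lieb diagram into each band of $\gamma_{c'}$. The result consists of some $\gamma_c$ with $c \preceq c'$, together with trivial circles. Every trivial circle contains a turnback of one of the inserted diagrams, and there are at most $|c'| - |c|$ turnbacks in all. Therefore, inserting projectors or normalized positive braids into $\gamma_{c'}$ gives a skein of the form
\begin{equation}\label{eq:triangular}
\gamma_{c'} + \sum_{c \prec c'} \beta_c \, \gamma_c, \qquad \deg \beta_c \leq |c'| - |c|.
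\end{equation}
In particular, $\Gamma_{c'}$ has this form. By induction on $|c'|$, any skein of the form \eqref{eq:triangular} also has an expansion of that form with the skeins $\Gamma_c$ in place of the $\gamma_c$.

Now start with $\gamma_w$. Since $\Gamma$ is connected and all $w_e$ are positive, as long as there is more than one component, two adjacent strands in some band belong to different components. We merge them by inserting a positive braid generator. After some number $g$ of steps, we reach a knot $K_0 \subset F \times I$, which we frame by $F$. The skein of $K_0$ with color $n$ is its $n$--cable, plus an integer combination of $m$--cables with $m<n$ and $m \equiv n \pmod 2$. The $m$--cable is obtained from $\gamma_{mw}$ by inserting positive braids with $gm^2$ crossings in total. Thus \eqref{eq:triangular} gives \eqref{eq:twist} for $t=0$.

Let $K_t$ be the image of $K_0$ under $t$ positive twists of the handlebody $F \times I$ along the disk dual to each edge. These twists multiply $\Gamma_c$ by $\prod_e \mu_{c_e}^t$. Since
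$$\deg \mu_{nw_e} - \deg \mu_{c_e} \: = \: \tfrac12 (nw_e - c_e)(nw_e + c_e + 2) \: \geq \: \tfrac12\, n \,(nw_e - c_e),$$
we obtain \eqref{eq:twist} for all $t$.
\end{proof}

We will apply Lemma \ref{lemma:twist} to the following graph.

\begin{define}\label{def:graph}
Let $G$ be the connected sum of two left-handed trefoils, with framing $-12$. This framing identifies a neighborhood of $G$ with a thickened annulus. Let $\Gamma$ be the graph in this neighborhood shown in Figure \ref{fig:graph}, with the blackboard framing. It consists of:
\begin{itemize}
\item a closed $2$--braid with one negative crossing, of color $y$;
\item a core circle of the annulus, divided into two edges of colors $a$ and $a'$;
\item two \emph{rings} around the braid, of colors $h$ and $h'$;
\item two \emph{stems}, of colors $2x$ and $2x'$, joining the rings to a common vertex;
\item a \emph{rung} of color $2r$ from the braid to the core circle, and a rung of color $2s$ from the common vertex of the stems to the core circle.
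\end{itemize}
In any admissible coloring, the stems and rungs do have even colors. For an odd integer $D \geq 5$, let $w$ be the admissible coloring with
$$y = 8D, \qquad a = a' = D, \qquad h = h' = x = x' = 2D, \qquad r = s = 1.$$
\end{define}

\begin{figure}[h]
\begin{tikzpicture}[thick, over/.style={preaction={draw=white, line width=5pt}}]
\draw[thin, dashed] (0,-0.9) -- (0,2.9) (9,-0.9) -- (9,2.9);
\foreach \x in {5,7}
  \draw (\x,1) arc[start angle=90, end angle=-90, x radius=0.3, y radius=0.75];
\draw (0,0.5) -- (0.8,0.5) to[out=0,in=180] (1.8,0);
\draw[over] (0,0) -- (0.8,0) to[out=0,in=180] (1.8,0.5);
\draw[over] (1.8,0) -- (9,0);
\draw[over] (1.8,0.5) -- (9,0.5);
\foreach \x in {5,7}
  \draw[over] (\x,1) arc[start angle=90, end angle=270, x radius=0.3, y radius=0.75];
\draw (5,1) to[out=90,in=180] (6,1.6) to[out=0,in=90] (7,1);
\draw (3,0.5) -- (3,2.4) (6,1.6) -- (6,2.4) (0,2.4) -- (9,2.4);
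\foreach \x/\y in {3/0.5, 3/2.4, 6/2.4, 6/1.6, 5/1, 7/1} \fill (\x,\y) circle (2pt);
\node[below] at (3,0) {$y$};
\node[above] at (1.5,2.4) {$a$};
\node[above] at (4.5,2.4) {$a'$};
\node[above] at (7.5,2.4) {$a$};
\node[left] at (3,1.5) {$2r$};
\node[right] at (6,2.05) {$2s$};
\node[left] at (5.15,1.45) {$2x$};
\node[right] at (6.85,1.45) {$2x'$};
\node[below] at (5,-0.5) {$h$};
\node[below] at (7,-0.5) {$h'$};
\end{tikzpicture}
\caption{The graph $\Gamma$, drawn in an annulus. The two dashed sides are identified.}
\label{fig:graph}
\end{figure}

For the rest of the paper, $\Gamma$ and $w$ are as in Definition \ref{def:graph}, and we set
$$N = Dn.$$
Call a coloring $c \in \Col_n$ \emph{close} if $\delta(c) \leq n$. A close coloring satisfies
\begin{equation}\label{eq:close}
8N - n \leq y \leq 8N, \qquad 2N - n \leq x, x' \leq 2N, \qquad a, a' \leq N, \qquad r, s \leq n.
\end{equation}
Since $D$ is odd, we also have $a \equiv a' \equiv n \pmod 2$.

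\section{Evaluating the graph}\label{sec:evaluate}
We first recall the recoupling rules \cite{kl, mv}. For an admissible triple $(\alpha, b, \gamma)$ with half-sum $\sigma$, the theta graph has value
$$\theta(\alpha,b,\gamma) = (-1)^\sigma \, \frac{[\sigma+1]!\,[\sigma-\alpha]!\,[\sigma-b]!\,[\sigma-\gamma]!}{[\alpha]!\,[b]!\,[\gamma]!}.$$
In particular,
\begin{equation}\label{eq:theta}
\theta(b,b,2l) = (-1)^{b+l} \qbinom{2l}{l}^{-1} \frac{[b+l+1]_{l+1}}{[b]_l}, \qquad \deg \theta(b,b,2l) = b+l.
\end{equation}
For an admissibly colored planar tetrahedron, let $V_1, \ldots, V_4$ be the half-sums of the colors at the vertices, and $W_1, W_2, W_3$ the half-sums along the three $4$--cycles. Its value is
$$\Tet = \frac{\prod_{i,i'} [W_{i'} - V_i]!}{\prod_e [c_e]!} \sum_{\max V_i \leq p \leq \min W_{i}} \frac{(-1)^p\,[p+1]!}{\prod_i [p - V_i]! \, \prod_{i} [W_{i} - p]!}.$$
The local rules are as follows.
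\begin{itemize}
\item Parallel edges of colors $\alpha$ and $b$ fuse to a sum of edges of color $m$, with coefficients $\Delta_m/\theta(\alpha,b,m)$. Removing a bigon with sides $\alpha, b$ from an edge of color $m$ gives the reciprocal factor.
\item A positive crossing of the two $y$--edges at a vertex $(y,y,2k)$ gives the factor $(-1)^k \mu_y^{-1} v^{k(k+1)}$. A negative crossing gives its inverse.
\item A circle of color $1$ around an edge of color $b$ gives the factor $z_b = -v^{b+1} - v^{-b-1}$.
\item A triangle collapses to a vertex, with the factor $\Tet/\theta$, where $\theta$ belongs to the new vertex. It vanishes if that vertex is not admissible.
\end{itemize}

Only one type of tetrahedron will occur. Its vertices are $(\alpha,\alpha',2l)$, $(b,b,2l)$, $(\alpha,b,\gamma)$, and $(\alpha',b,\gamma)$. Put
$$d = \frac{\alpha - \alpha'}{2}, \quad \sigma = \frac{\alpha'+b+\gamma}{2}, \quad p_1 = \sigma - \gamma, \quad p_2 = \sigma - b, \quad p_3 = \sigma - \alpha'.$$
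Then the $V_i$ are $\alpha'+d+l$, $b+l$, $\sigma+d$, $\sigma$, and the $W_i$ are $\alpha'+d+b$, $\sigma+l$, $\sigma+l+d$. Substituting $p = \sigma + \nu$, we find that $\Tet/\theta(\alpha',b,\gamma)$ equals
\begin{multline}\label{eq:rho}
\rho_l(\alpha,\alpha';b,\gamma) := \frac{1}{[b]_l \, [\alpha]_{l+d} \qbinom{2l}{l+d}} \sum_{\nu = \max(0,d)}^{\min(l,\,l+d)} (-1)^\nu \qbinom{l}{\nu} \qbinom{l}{\nu-d} \\
\times [\sigma+1+\nu]_\nu \, [p_1+d]_\nu \, [p_2+d]_{l+d-\nu} \, [p_3-d]_{l-\nu}.
\end{multline}
(Terms that lie outside the original range of $p$ contain a factor $[0]$.) We take \eqref{eq:rho} as the definition of $\rho_l$ whenever $(\alpha,\alpha',2l)$ is admissible, $b \geq l$, and $\gamma$ is any integer congruent to $\alpha'+b$ modulo $2$.

The next lemma removes the rings of $\Gamma$. Compare the full twist formula in \cite{masbaum}.

\begin{lemma}\label{lemma:ring}
Suppose that a ring of color $h$, with a stem of color $2x$, encircles an edge of color $b$, with crossings as in Figure \ref{fig:graph}. If $b<x$, the resulting skein is $0$. Otherwise it equals the vertex $(b,b,2x)$, multiplied by
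$$v^{-x(x+1)/2} \, (v - v^{-1})^x \, [b]_x \: \pi_{h,x}(z_b).$$
Here $\pi_{h,x}$ is a polynomial, independent of $b$, that involves only powers up to $h-x$. Its coefficients lie in $\FF$ and have degree at most $h$, and $\pi_{x,x} = 1$.
\end{lemma}

\begin{proof}
If $b<x$, the triple $(b,b,2x)$ is not admissible, so the skein vanishes. Assume $b \geq x$, and suppose first that $h=x$. The ring then consists of $x$ nested arcs, with their ends on $f_{2x}$. We use induction on $x$, the case $x=0$ being trivial.

The innermost arc winds once around the edge. As an endomorphism of $f_b \otimes f_1$, this tangle acts by $v^b$ on the summand of color $b+1$, and by $v^{-b-2}$ on the summand of color $b-1$. Let $I$ be the identity and $U$ the tangle with one turnback, so that $f_{b+1} = I + \frac{[b]}{[b+1]} U$. Then our tangle is
$$v^b \, I + v^{-1}(v - v^{-1}) [b] \, U.$$
The projector $f_{2x}$ kills the first term. In the second term, the arc has become an edge of color $2$ attached to the edge of color $b$. Slide it out beneath the other $x-1$ arcs. This creates $2(x-1)$ negative crossings next to $f_{2x}$, which contribute $v^{-(x-1)}$. Now apply the inductive hypothesis to the other arcs. If $x>1$, a triangle remains, and it collapses with the factor $\rho_1(2x-2,2x;b,b) = [b-x+1]/[b]$. In all, passing from $x-1$ to $x$ multiplies the coefficient by $v^{-x}(v-v^{-1})[b-x+1]$, as required.

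If $h>x$, expand $f_h$ in crossingless diagrams on the ribbon annulus of the ring. Recall that the coefficients have degree at most $0$. A diagram that is not killed by $f_{2x}$ consists of $x$ arcs around the ring, at most $h-x$ circles parallel to the ring, and at most $h$ trivial circles. Each parallel circle contributes $z_b$, and each trivial circle has degree $1$.
\end{proof}

Next we evaluate the companion. By fusion, the closed $2$--braid with three negative crossings and color $m$ has bracket $\mu_m^3 \Theta_m$, where
$$\Theta_m = \sum_{k=0}^m (-1)^k v^{-3k(k+1)} [2k+1].$$
This diagram has framing $-3$, so the left-handed trefoil with framing $-6$ has bracket $\Theta_m$. The $\Theta_m$ converge in $\FF$ to a series $\Theta$ of degree $0$. By the connected sum formula and the definition of $\Theta_m$,
\begin{equation}\label{eq:granny}
\langle G \rangle_m = \frac{\Theta_m^2}{\Delta_m}, \qquad \mbox{and} \qquad \deg \left( \Theta_m^2 - \Theta^2 \right) \leq -3m^2.
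\end{equation}

Fix a close coloring $c$, and name the two rings so that $x \geq x'$. Let $i$ range over the integers with
\begin{equation}\label{eq:i}
|i| \leq \min(a,a'), \qquad i \equiv n \pmod 2.
\end{equation}
For any integer $k \geq N/4$, write $b = 2k$ and define
\begin{align*}
P_i(k) &= \prod_{\substack{-x < p \leq x'+1 \\ p \neq i+1}} [b+p], \\
Q_i(k) &= \frac{[b+1] \, \pi_{h,x}(z_b) \, \pi_{h',x'}(z_b)}{\theta(b,b,2r) \, \theta(b,b,2s)} \: \rho_r(y,y;b,y) \, \rho_s(2x,2x';b,b) \\
& \qquad \qquad \times \rho_r(a,a';b,b+i) \, \rho_s(a',a;b,b+i), \\
T_i(k) &= (-1)^k \, v^{-k(k+1)} \, P_i(k) \, Q_i(k).
\end{align*}

\begin{lemma}\label{lemma:formula}
For a close coloring $c$,
\begin{equation}\label{eq:formula}
\langle \Gamma_c \rangle \: = \: E \, \sum_i \, \sum_{x/2 \leq k \leq y} T_i(k) \, \Theta_{2k+i}^2,
\end{equation}
where
$$E = \pm \mu_y \, v^{-x(x+1)/2 - x'(x'+1)/2} \, (v-v^{-1})^{x+x'} \qbinom{2x'}{x'}^{-1}.$$
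\end{lemma}

\begin{proof}
Fuse the two strands of the braid to an edge of color $b = 2k$, with $0 \leq k \leq y$, that passes through both rings. Remove the crossing, and collapse the triangle at the foot of the rung $2r$. This gives the factor
$$(-1)^k \mu_y \, v^{-k(k+1)} \, \frac{[b+1] \, \rho_r(y,y;b,y)}{\theta(b,b,2r)}.$$

Next, apply Lemma \ref{lemma:ring} to both rings. Only the terms with $b \geq x$ survive. The stems now form two sides of a triangle, which collapses with the factor
$$\rho_s(2x,2x';b,b) \, \frac{\theta(b,b,2x')}{\theta(b,b,2s)}.$$
By \eqref{eq:theta}, and since $b$ is even,
\begin{equation}\label{eq:string}
[b]_x \, [b]_{x'} \, \theta(b,b,2x') = (-1)^{x'} \qbinom{2x'}{x'}^{-1} \prod_{-x < p \leq x'+1} [b+p].
\end{equation}

What remains is two parallel core circles joined by two rungs. Fuse the edges $a$ and $b$ to an edge of color $m$, and collapse the two rungs one after the other. The resulting bigon cancels the fusion coefficient. We are left with the knot $G$ of color $m$, multiplied by $\rho_r(a,a';b,m) \, \rho_s(a',a;b,m)$. Since $b \geq x > N$, the colors $m$ for which $(a,b,m)$ and $(a',b,m)$ are both admissible are exactly $m = b+i$, with $i$ as in \eqref{eq:i}.

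Finally, apply \eqref{eq:granny}. The denominator $\Delta_m = (-1)^n [b+i+1]$ removes the factor with $p = i+1$ from the product in \eqref{eq:string}, leaving $P_i(k)$.
\end{proof}

\section{Degrees of colored Jones polynomials}\label{sec:degrees}
In this section, we estimate the sum \eqref{eq:formula}. Until the proof of Theorem \ref{thm:main}, all constants implied by big--$O$ notation are absolute. In particular, they do not depend on $D$, $n$, or $c$.

Fix an integer $k_0$. Let $\mathcal{R}$ be the ring of series $R(u) = \sum_p R_p u^p$ over $\FF$ that have only finitely many positive powers of $u$, and for which $\deg R_p + p k_0 \to -\infty$ as $p \to -\infty$. Such a series can be evaluated at $u = v^k$ for every $k \geq k_0$. Define
$$\| R \| = \max_p \, (\deg R_p + p k_0).$$
Then $\|R + R'\| \leq \max(\|R\|, \|R'\|)$ and $\|RR'\| \leq \|R\| + \|R'\|$.

\begin{lemma}\label{lemma:cancel}
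If $R \in \mathcal{R}$ contains only even powers of $u$, then
$$\deg \sum_{k \geq k_0} (-1)^k v^{-k(k+1)} R(v^k) \: \leq \: \|R\| - k_0(k_0+1).$$
\end{lemma}

\begin{proof}
The double series over $p$ and $k$ has only finitely many terms above any given degree. Hence it suffices to treat $R = u^{2p}$. Let $\phi(k) = 2pk - k(k+1)$. We must show that $\sum_{k \geq k_0} (-1)^k v^{\phi(k)}$ has degree at most $\phi(k_0)$.

If $p \leq k_0$, this holds because $\phi$ is decreasing for $k \geq k_0$. Suppose $p > k_0$. The reflection $k \mapsto 2p-1-k$ preserves $\phi$ and reverses the sign $(-1)^k$. Thus the terms with $k_0 \leq k \leq 2p-1-k_0$ cancel in pairs. The rest of the sum has degree $\phi(2p-k_0) = \phi(k_0-1) < \phi(k_0)$.
\end{proof}

We also need the degree of $\rho_l$ in a range that includes the inadmissible value $\gamma = -1$.

\begin{lemma}\label{lemma:rho}
Suppose that $2l < b \leq \alpha'$ and $|\gamma| \leq \alpha'$. Then
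\begin{itemize}
\item[(a)] $\deg \rho_l(\alpha',\alpha';b,\gamma) = l$.
\item[(b)] $\deg \rho_l(\alpha,\alpha';b,\gamma) \leq l + O(|\alpha - \alpha'| \, \alpha')$.
\end{itemize}
\end{lemma}

\begin{proof}
Define the \emph{formal degree} of a ratio of products of quantum integers by assigning $|p|-1$ to each $[p]$. It equals the true degree unless the numerator contains $[0]$, in which case the ratio vanishes.

Let $d=0$. The hypotheses give $\sigma, p_1 \geq b/2 > l$, and
$$|p_2| + |p_3| \: = \: \max(|\gamma|, \, |\alpha' - b|) \: \leq \: \alpha'.$$
In \eqref{eq:rho}, the factor in front of the sum has degree $l - l(\alpha'+b)$. The two binomials in the $\nu$-th term have total degree $2\nu(l-\nu)$. The product $[\sigma+1+\nu]_\nu [p_1]_\nu$ has degree $\nu(\alpha'+b)$, and $[p_2]_{l-\nu}[p_3]_{l-\nu}$ has formal degree at most $(l-\nu)(\alpha' + 2(l-\nu))$. Adding these, the $\nu$-th term of $\rho_l$ has formal degree at most
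$$l - (l-\nu)(b - 2l).$$
The term $\nu = l$ is non-zero and has degree exactly $l$, which proves (a).

For general $d$, the $\nu$-th term is obtained from the $\nu$-th term for $d=0$ by inserting and deleting $O(|d|)$ quantum integers, whose arguments are $O(\alpha')$. This changes the formal degree by $O(|d| \, \alpha')$, which proves (b).
\end{proof}

\begin{prop}\label{prop:graph}
Let $D$ be a sufficiently large odd integer. Then the following hold for all $n \geq 1$ and all close colorings $c \in \Col_n$.
\begin{itemize}
\item[(a)] If $n$ is even, then $\deg \langle \Gamma_c \rangle \leq \left(28 + \frac14\right) N^2$.
\item[(b)] If $n$ is odd, then $\deg \langle \Gamma_c \rangle \leq \left(28 + \frac34\right) N^2 + O((\delta+1) N)$.
\item[(c)] If $n$ is odd, then $\deg \langle \Gamma_{nw} \rangle = \left(28 + \frac34\right) N^2 + O(N)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $y = 8N + O(\delta)$ and $x, x' = 2N + O(\delta)$, we have
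\begin{equation}\label{eq:E}
\deg E = 24 N^2 + O((\delta+1)N).
\end{equation}
Let $k_0 = \lceil N/4 \rceil$. We write the inner sum in \eqref{eq:formula} as $\Theta^2 (I_1 - I_2 - I_3) + I_4$, where
\begin{align*}
I_1 &= \sum_{k \geq k_0} T_i(k), & I_2 &= \sum_{k > y} T_i(k), \\
I_3 &= \sum_{k_0 \leq k < x/2} T_i(k), & I_4 &= \sum_{x/2 \leq k \leq y} T_i(k) \left( \Theta_{2k+i}^2 - \Theta^2 \right).
\end{align*}
We will show that $I_1$, $I_2$, and $I_4$ are small for both parities of $n$, and then examine $I_3$.

First, we bound $P_i$ and $Q_i$, viewed as functions of $u = v^k$. Let
$$L(k) = \sum_{p = -2N+1}^{2N+1} |2k+p| =
\begin{cases}
4N^2 + 4k^2 + 2N + 4k + 1 & \mbox{if } 0 \leq k \leq N, \\
(4N+1)(2k+1) & \mbox{if } k \geq N.
\end{cases}$$
The product $P_i$ is a Laurent polynomial in $u^2$, with
\begin{equation}\label{eq:P}
\|P_i\| \leq L(k_0), \qquad \deg P_i(k) \leq L(k).
\end{equation}

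Now expand $Q_i$, using \eqref{eq:theta} and \eqref{eq:rho}. Note that $(h-x) + (h'-x') \leq \delta \leq n$. Each summand is a constant of degree at most $O(nN)$, multiplied by $O(n)$ factors of the following kinds:
$$z_{2k}; \qquad [2k+p] \mbox{ or } [\pm k + p], \mbox{ with } p = O(N); \qquad [2k+p]^{-1}, \mbox{ with } -n < p \leq n+1.$$
For the last kind we have $2k_0 + p > 0$, so $[2k+p]^{-1}$ expands as a geometric series in $\mathcal{R}$, of norm at most $0$. The factors $[\pm k + p]$ are odd in $u$, and all the others are even. The odd factors occur only in $\rho_r(y,y;2k,y)$, where $(\sigma,p_1,p_2,p_3) = (y+k, \, k, \, y-k, \, k)$, and each term there has exactly $2r$ of them. Therefore $Q_i$ is an even element of $\mathcal{R}$, and
\begin{equation}\label{eq:Q}
\|Q_i\| \leq O(nN), \qquad \deg Q_i(k) \leq O(nk) \quad \mbox{for } k \geq k_0.
\end{equation}

Lemma \ref{lemma:cancel}, applied to $R = P_i Q_i$, now gives
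$$\deg I_1 \: \leq \: L(k_0) - k_0^2 + O(nN) \: = \: \left(4 + \tfrac{3}{16}\right) N^2 + O(nN).$$
For $k \geq N - n$, equations \eqref{eq:P} and \eqref{eq:Q} give
$$\deg T_i(k) \: \leq \: k(8N - k) + O(nk).$$
By \eqref{eq:close}, the terms of $I_2$ have $k > 8N - n$. Hence $\deg I_2 \leq O(nN)$. The terms of $I_4$ have $N - n \leq k \leq 8N$ and $2k + i \geq 2k - N > 0$. By \eqref{eq:granny}, their degrees are at most
$$k(8N-k) - 3(2k-N)^2 + O(nN).$$
This quadratic in $k$ is decreasing for $k \geq 10N/13$, and equals $4N^2$ at $k = N$. Hence $\deg I_4 \leq 4N^2 + O(nN)$.

Since $nN = N^2/D$, we conclude from these bounds and \eqref{eq:E} that for $D$ sufficiently large,
\begin{equation}\label{eq:main}
\deg \Big( \langle \Gamma_c \rangle + E \, \Theta^2 \sum_i I_3 \Big) \: \leq \: \left(28 + \tfrac14\right) N^2.
\end{equation}

It remains to consider $I_3$. For $k_0 \leq k < x/2$, the integer $p = -2k$ lies in the interval $-x < p \leq x'+1$. Thus $P_i(k)$ contains the factor $[0]$, unless this is precisely the omitted factor. That is,
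$$T_i(k) = 0 \quad \mbox{unless} \quad i = -2k-1.$$
If $n$ is even, then every $i$ is even, so every $I_3$ vanishes. Now \eqref{eq:main} proves (a).

If $n$ is odd, then
\begin{equation}\label{eq:survivors}
\sum_i I_3 \: = \sum_{k_0 \leq k < \min(a,a')/2} T_{-2k-1}(k).
\end{equation}
In this range, $2n < b < \min(a,a')$ and $b + i = -1$. So Lemma \ref{lemma:rho} applies to all four factors $\rho$ in $Q_i(k)$, and each of them has $|\alpha - \alpha'| \leq \delta$. Together with \eqref{eq:theta} and Lemma \ref{lemma:ring}, this improves \eqref{eq:Q} to $\deg Q_i(k) \leq O((\delta+1)N)$. Hence
$$\deg T_{-2k-1}(k) \: \leq \: 4N^2 + 3k^2 + O((\delta+1)N).$$
Since $k < N/2$, part (b) follows from \eqref{eq:E} and \eqref{eq:main}.

Finally, let $c = nw$. For $i = -2k-1$, the product $P_i(k)$ has $4N$ non-zero factors, so its degree is $L(k) - 4N$. Both polynomials $\pi$ equal $1$. By \eqref{eq:theta} and Lemma \ref{lemma:rho}(a), the degree of $Q_i(k)$ is $2k - 2(2k+n) + 4n$. Therefore
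$$\deg T_{-2k-1}(k) \: = \: 4N^2 + 3k^2 + k - 2N + 2n + 1.$$
This is strictly increasing in $k$. Thus the degree of \eqref{eq:survivors} is that of its last term, $k = (N-1)/2$, namely $\left(4 + \frac34\right) N^2 + O(N)$. For large $D$, this term multiplied by $E\,\Theta^2$ has degree greater than the bound in \eqref{eq:main}, which proves (c).
\end{proof}

It remains to transfer these estimates from the graph to a knot.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an odd $D$ that is large enough for Proposition \ref{prop:graph}, and such that $D^2 \geq M$. By parts (b) and (c) of that proposition, there is a constant $C'$ such that
$$\deg \langle \Gamma_c \rangle \: \leq \: \deg \langle \Gamma_{nw} \rangle + C' n \, \delta(c)$$
for all odd $n$ and all close colorings $c$. Let $C$ and $K_t$ be as in Lemma \ref{lemma:twist}, and fix $t$ with $t/2 - 1 > \max(C, C', 0)$. In \eqref{eq:twist}, we have $\deg \beta_c \leq -(t/2-1) \, n \, \delta(c)$. From here on, implied constants may depend on $D$ and $t$.

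Consider the sum $\sum_c \beta_c \langle \Gamma_c \rangle$ in \eqref{eq:twist}. If $c$ is not close, then $\delta(c) > n$, and the corresponding term has negative degree. If $n$ is odd, then every close $c \neq nw$ gives a term of smaller degree than $\langle \Gamma_{nw} \rangle$. So for odd $n$, the sum has degree $\left(28 + \frac34\right) D^2 n^2 + O(n)$. For even $n$, Proposition \ref{prop:graph}(a) shows that its degree is at most $\left(28 + \frac14\right) D^2 n^2$.

Let $K$ be the mirror image of $K_t$, so that $\deg J_{K_t}(n+1, v^{-2}) = 2 j_K(n+1)$. The degrees of the remaining factors in \eqref{eq:jones} and \eqref{eq:twist} are polynomials in $n$ of degree at most two, which are the same for both parities. Hence there is a constant $\lambda$ such that
\begin{align*}
4 j_K(n+1) &= \left( \lambda + \tfrac32 D^2 \right) n^2 + O(n) && \mbox{for $n$ odd,} \\
4 j_K(n+1) &\leq \left( \lambda + \tfrac12 D^2 \right) n^2 + O(n) && \mbox{for $n$ even.}
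\end{align*}
This proves (a) and (b), with $s_0 = \lambda + \frac32 D^2$.

The knot $K_t$ meets a meridian disk of the neighborhood of $G$ in $17D$ points, so its winding number is odd. It is not the core, because $G$ is adequate and so $js_G$ and $js_G^*$ converge \cite{fkp}. Thus $K$ is a satellite of the mirror image of $G$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $K$ be a knot as in Theorem \ref{thm:main}. The colored Jones polynomials are multiplicative under connected sum, so $js_K$ is the sum of the corresponding sequences of the prime summands of $K$. At least one of these sequences diverges. Thus there is a prime knot that is not mono-sloped. By \cite{fkp}, this knot has no $B$--adequate diagram.
\end{example}

\begin{example}
Both sequences can diverge for the same knot. Let $K$ be as in Theorem \ref{thm:main}, and let $K(p)$ be the connected sum of $p$ copies of $K$ and one copy of its mirror image. Then
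$$j_{K(p)} = p \, j_K - j^*_K, \qquad j^*_{K(p)} = p \, j^*_K - j_K.$$
If $js_{K(p)}$ converged for two values of $p$, then $js_K$ would converge. The same is true for $js^*_{K(p)}$. Hence both sequences diverge for all but at most two values of $p$. They are bounded \cite{ga-slopes}, so each has at least two cluster points.

By \cite{fkp}, adding a figure--eight summand shifts the cluster points of the first sequence by $4$, and those of the second by $-4$. After enough such summands, the two sets of cluster points are disjoint. We obtain knots with at least four Jones slopes, whereas a non-trivial adequate knot has exactly two.
\end{example}

Our argument depends on the denominator $\Delta_m$ in \eqref{eq:granny}, and hence on an essential torus in the knot complement. It does not decide whether $js_K$ converges for every hyperbolic knot, or for every $A$--adequate knot. It also separates the colors only by parity, and leaves open whether $js_K$ alone can have more than two cluster points.

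\end{document}
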